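# Openness stability with variable rates, and its exactness in all Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Ursescu, reproved by Durea and Strugariu, says that $F-G^{-1}$ is $(L-M^{-1})$-open if $F$ is $L$-open and $G$ is $M$-open at every point of their graphs and $LM>1$. We allow the two rates to be arbitrary, possibly unbounded, functions of the point, and we allow the hypothesis to fail over a metrically removable set. We then prove that the resulting estimate is attained for every $F$ with locally closed graph. This answers, in all Banach spaces, Ioffe's question on the sharpness of Milyutin's estimate for set-valued maps, previously settled in Asplund spaces. Finally, in separable spaces a generic Lipschitz perturbation attains Milyutin's estimate at all points of the graph at once.

## 1. Notation and known results

Throughout, $X$ is a complete metric space and $Y\ne\{0\}$ is a real Banach space. We write $B$ and $\bar B$ for open and closed balls, and $t_+=\max\{t,0\}$. A set is *locally closed at* a point if its intersection with some closed neighbourhood of that point is closed. It is *locally closed* if this holds at each of its points. Lower limits include the base point.

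Let $F,P:X\rightrightarrows Y$, $(x,y)\in\operatorname{gph}F$ and $(x,z)\in\operatorname{gph}P$.

* $F$ is *open at* $(x,y)$ if $y\in\operatorname{int}F(B(x,t))$ for every $t>0$.
* $F$ is *$c$-open at* $(x,y)$ if $B(y,ct)\subset F(B(x,t))$ for all small $t>0$. The supremum of such $c>0$ is $\alpha_F(x,y)$, with $\sup\emptyset=0$.
* $\operatorname{sur}F(x,y)$ is the supremum of the $c>0$ for which there is $\varepsilon>0$ such that $B(y',ct)\subset F(B(x',t))$ for all $t\in(0,\varepsilon)$ and all $(x',y')\in\operatorname{gph}F$ near $(x,y)$. Metric regularity at $(x,y)$ is equivalent to $\operatorname{sur}F(x,y)>0$.
* $\lambda_P(x,z)$ is the infimum of the $k>0$ such that $d(z,P(x'))\le k\,d(x,x')$ for all $x'$ near $x$.

For a single-valued $g$ we write $\lambda_g(x)$, and $\operatorname{lip}g(x)$ is the infimum of the Lipschitz constants of $g$ on neighbourhoods of $x$. In [5], $\alpha$ and $\lambda$ are called plop and psdclm.

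Our starting point is the following result.

**Theorem U** (Ursescu [14]; Durea–Strugariu [5, Theorem 3.1]). *Let $X,Y$ be Banach spaces, and let $F:X\rightrightarrows Y$ and $G:Y\rightrightarrows X$ have locally closed graphs. Suppose $F$ is $L$-open and $G$ is $M$-open at every point of their graphs, with $LM>1$. Then $F-G^{-1}$ is $(L-M^{-1})$-open at every point of its graph.*

Later work treats metric spaces and compositions [6, 7], approximate openness [1] and directional regularity [8]. For sums, the standard estimate is
$$\alpha_{F+P}(\bar x,\bar y+\bar z)\ge\operatorname{sur}F(\bar x,\bar y)-\operatorname{lip}P(\bar x,\bar z),$$
where $\operatorname{lip}P$ is the Aubin modulus [2, 7]. The versions known to me compare one constant for $F$ with one constant for $P$, each valid throughout a region.

For a single-valued perturbation and a locally closed graph one has Milyutin's estimate [3, 4, 10]:
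$$\operatorname{sur}(F+g)(\bar x,\bar y+g(\bar x))\ge\operatorname{sur}F(\bar x,\bar y)-\operatorname{lip}g(\bar x).\tag{M}$$

Ioffe [11] asked whether (M) is sharp for every $F$; see also [9, Question (B)]. That is, given $0\le r\le\operatorname{sur}F(\bar x,\bar y)<\infty$, is there a $g$ with $\operatorname{lip}g(\bar x)=r$ giving equality? The following was known.

* In finite dimensions, Dontchev, Lewis and Rockafellar [4] proved that the radius of metric regularity equals $\operatorname{sur}F$.
* Ioffe [11] gave a positive answer in finite dimensions, and for continuous single-valued maps into a Banach space.
* Gfrerer and Kruger [9] gave a positive answer when both $X$ and $Y$ are Asplund. In general Banach spaces they placed the radius between $\operatorname{sur}F$ and a coderivative constant $\operatorname{rg}^+F$. These two bounds can be $1$ and $\infty$ (see §6.3).

## 2. New results

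Following [13], call $N\subset Y$ *metrically removable* if $Y\setminus N$ is dense and any two points of $Y\setminus N$ can be joined in $Y\setminus N$ by curves of length arbitrarily close to their distance. Examples are:

* any set with $\mathcal H^{n-1}(N)=0$, if $\dim Y=n$;
* any subset of a $\sigma$-compact set, if $\dim Y=\infty$.

Indeed, such an $N$ is Lebesgue null, respectively meagre, and so is $C_a=a+[1,\infty)(N-a)$ for $a\notin N$. For $a,b\notin N$, choose $m\notin C_a\cup C_b$ near their midpoint. Then $[a,m]\cup[m,b]$ avoids $N$.

Given $F$ and $P$, put
$$Z=\{(x,y,z):y\in F(x),\ z\in P(x)\},\qquad \pi(x,y,z)=y.$$

**Theorem 1.** *Let $W$ be a relatively open subset of $Z$ that is locally closed in $X\times Y\times Y$. Let $E\subset W$ have empty interior in $W$, with $\pi(E)$ metrically removable. Suppose that, for some $c>0$,*
$$\lambda_P(x,z)<\infty\quad\text{and}\quad\alpha_F(x,y)-\lambda_P(x,z)\ge c\qquad\text{on }W\setminus E.\tag{1}$$
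*Assume also one of the following.*

(a) *$\lambda_P\le\theta\alpha_F$ on $W\setminus E$ for some $\theta\in(0,1)$. This follows from (1) if $\lambda_P$ is bounded there.*

(b) *$F$ or $P$ is a continuous single-valued map on $X$.*

(c) *$W=Z$ is closed, $F$ or $P$ is locally bounded on $X$, and $\operatorname{gph}(F+P)$ is closed. The last requirement follows from the others if $\dim Y<\infty$.*

*Then every point of $W$, including those of $E$, has a neighbourhood $V\subset W$ and an $\varepsilon>0$ such that*
$$B(y+z,ct)\subset(F+P)(B(x,t))\qquad\text{for }(x,y,z)\in V,\ 0<t<\varepsilon.\tag{2}$$
*If $W=Z$ is closed, the inclusion holds for all $(x,y,z)\in Z$ and all $t>0$.*

Theorem U is the case $P=-G^{-1}$, $W=Z$, $E=\emptyset$, $c=L-M^{-1}$, $\theta=(LM)^{-1}$. Unlike some of the extensions cited above, Theorem 1 needs a normed target and treats only sums. Section 6 shows that removability cannot be weakened for closed sets, and that the theorem fails if (a)–(c) are all dropped.

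Variable rates admit perturbations that are not Lipschitz. For instance, let $h:\mathbb R\to\mathbb R$ be differentiable and nondecreasing, with $h'(0)=0$ and $h'$ unbounded near $0$. Put $F(x)=x+h(x)$. Theorem 1 applies, with $c=1$, to every $g$ with $\lambda_g\le h'$. This includes $g=-h$, although $\operatorname{sur}F(0)=1$ and $\operatorname{lip}g(0)=\infty$.

The next theorem shows that the rate in Theorem 1 is exact for each individual $F$.

**Theorem 2.** *Let $\operatorname{gph}F$ be locally closed at $(\bar x,\bar y)\in\operatorname{gph}F$.*

(i) *For every lower semicontinuous $\ell:X\to[0,\infty)$,*
$$\min_{\substack{g:X\to Y,\ g(\bar x)=0\\ \lambda_g\le\ell\text{ on }X}}\operatorname{sur}(F+g)(\bar x,\bar y)=\liminf_{\operatorname{gph}F\ni(x,y)\to(\bar x,\bar y)}\big(\alpha_F(x,y)-\ell(x)\big)_+.$$

(ii) *If $\beta=\operatorname{sur}F(\bar x,\bar y)<\infty$, there is a Lipschitz map $g:X\to Y$ with $g(\bar x)=0$, $\lambda_g(\bar x)=0$, $\operatorname{lip}g(\bar x)=\beta$ and*
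$$\operatorname{sur}(F+\tau g)(\bar x,\bar y)=(1-\tau)\beta\qquad(0\le\tau\le1).$$
*Moreover, every neighbourhood of $(\bar x,\bar y)$ contains a graph point at which $F+g$ is not open.*

Part (ii) answers Ioffe's question with no geometric assumption on either space.

**Corollary 3.** (i) *In the setting of Theorem 2,*
$$\inf\{\operatorname{lip}g(\bar x):\ g(\bar x)=0,\ F+g\text{ is not metrically regular at }(\bar x,\bar y)\}=\operatorname{sur}F(\bar x,\bar y).$$
*The infimum is attained when finite. The same holds with "open at all graph points near $(\bar x,\bar y)$" in place of "metrically regular at $(\bar x,\bar y)$".*

(ii) *Let $\operatorname{gph}F$ be locally closed and $L>0$. Then $F$ is $L$-open at every point of its graph if and only if $F+g$ is open at every point of its graph for each $g$ with Lipschitz constant less than $L$.*

Thus the hypothesis on $F$ in Theorem U is necessary even for a purely topological conclusion. Finally, equality in (M) is the typical case.

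**Theorem 4.** *Let $\operatorname{gph}F$ be locally closed, let $S\subset\operatorname{gph}F$ be separable, and let $\ell>0$. Let $\mathcal L$ be the complete metric space of bounded $\ell$-Lipschitz maps $X\to Y$, with the uniform distance. For all $g$ in a dense $G_\delta$ subset of $\mathcal L$,*
$$\operatorname{sur}(F+g)(x,y+g(x))=\big(\operatorname{sur}F(x,y)-\ell\big)_+\qquad\text{for every }(x,y)\in S.$$

If $X$ and $Y$ are separable, $S$ can be the whole graph.

We use Ekeland's principle in the following form. Let $\psi$ be continuous and bounded below on a complete metric space $(\Gamma,D)$, and let $q_1\in\Gamma$. Then some $q\in\Gamma$ satisfies $\psi(q)+D(q,q_1)\le\psi(q_1)$ and $\psi(q)-\psi(q')\le D(q,q')$ for all $q'\in\Gamma$.

## 3. Proof of Theorem 1

Put $N=\pi(E)$, and set $\theta=1$ in cases (b) and (c). For $p=(x,y,z)$ and $p'=(x',y',z')$ in $Z$, define
$$\rho(p,p')=\max\big\{\|y-y'\|,\ \ c\,d(x,x')+\|z-z'\|,\ \ \theta^{-1}\|z-z'\|\big\}.$$
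This metric is bi-Lipschitz equivalent to the product metric. Call a closed ball of $(Z,\rho)$ *admissible* if it is complete and contained in $W$. Every point of $W$ is the centre of an admissible ball, and closed balls inside an admissible ball are admissible.

**Lemma 5.** *If $\bar B(p,R)$ is admissible and $\|v-\pi(p)\|<R$, there is $p'\in Z$ with $\pi(p')=v$ and $\rho(p,p')<R$.*

*Proof. Step 1.* Let $q=(x,y,z)\in W\setminus E$ and $\kappa>1$. We claim that for every $y'$ near $y$ there is $q'\in Z$ with
$$\pi(q')=y',\qquad\rho(q,q')\le\kappa\|y'-y\|.\tag{3}$$
At $q$ we have $\alpha_F\ge c+\lambda_P$ and $\theta\alpha_F\ge\lambda_P$. So we can choose $0<L<\alpha_F(x,y)$ and $k>\lambda_P(x,z)$ with $c+k\le\kappa L$ and $k\le\kappa\theta L$. For $y'$ near $y$ there is $x'\in F^{-1}(y')$ with $d(x,x')\le\|y'-y\|/L$. There is then $z'\in P(x')$ with $\|z'-z\|\le k\,d(x,x')$. The point $q'=(x',y',z')$ satisfies (3).

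*Step 2.* Since $W\setminus E$ is dense in $W$ and $Y\setminus N$ is dense in $Y$, Step 1 shows that $W\setminus\pi^{-1}(N)$ is dense in $W$. Choose $q_0$ in this set with $\rho(p,q_0)+\|v-\pi(q_0)\|<R$.

Choose points of $Y\setminus N$ converging rapidly to $v$, and concatenate almost shortest curves in $Y\setminus N$ from $\pi(q_0)$ through these points. This gives a $1$-Lipschitz curve $\gamma:[0,T]\to Y$ from $\pi(q_0)$ to $v$, with $\gamma(t)\notin N$ for $t<T$ and $\rho(p,q_0)+T<R$. Fix $\kappa>1$ with $\rho(p,q_0)+\kappa T<R$.

*Step 3.* The set
$$A=\{(t,q)\in[0,T]\times Z:\ \pi(q)=\gamma(t),\ \rho(q_0,q)\le\kappa t\}$$
is a nonempty closed subset of $[0,T]\times\bar B(p,R)$. Ekeland's principle, applied to the function $-2t$, gives $(t,q)\in A$ with
$$2(t'-t)\le\max\{|t'-t|,\ \rho(q,q')/\kappa\}\qquad\text{for all }(t',q')\in A.$$
If $t<T$, then $q\in W\setminus E$. Step 1 then gives $(t',q')\in A$ with $t'>t$ and $\rho(q,q')\le\kappa(t'-t)$, a contradiction. Hence $t=T$, and $p'=q$ works. ∎

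**The iteration.** Let $p_0=(x_0,y_0,z_0)\in W$ and $\|v-y_0-z_0\|<ct$. We construct $p_n=(x_n,y_n,z_n)\in Z$, with residuals $r_n=v-y_n-z_n$. Fix $\varepsilon_n>0$ with
$$H:=\|r_0\|+\sum_n\varepsilon_n<ct.$$
As long as $\bar B(p_n,ct)$ is admissible, use Lemma 5 to choose $p_{n+1}$ with
$$y_{n+1}=y_n+\tfrac12r_n,\qquad\rho(p_n,p_{n+1})<\tfrac12\|r_n\|+\varepsilon_n.\tag{4}$$
Then
$$r_{n+1}=\tfrac12r_n-(z_{n+1}-z_n),\tag{5}$$
and the definition of $\rho$ gives
$$\|r_{n+1}\|+c\,d(x_n,x_{n+1})\le\|r_n\|+\varepsilon_n.\tag{6}$$
By induction, the radius $\frac12\|r_n\|+\varepsilon_n$ used in (4) is less than $ct$, so the lemma does apply. Also,
$$\|r_n\|+c\sum_{j<n}d(x_j,x_{j+1})\le H.\tag{7}$$
In case (a), (4) and (5) also give $\|r_{n+1}\|\le\frac{1+\theta}2\|r_n\|+\varepsilon_n$. Summing, we obtain
$$\sum_{j<n}\|r_j\|\le\frac{2H}{1-\theta},\qquad\sum_{j<n}\rho(p_j,p_{j+1})\le\frac H{1-\theta}+H.\tag{8}$$

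**The iteration does not stop.** If $W=Z$ is closed, all closed balls are admissible, and $p_0$ and $t$ are unrestricted.

Otherwise we are in case (a) or (b). Fix $\bar p\in W$ and an admissible ball $\bar B(\bar p,2R)$. We claim that if $\rho(p_0,\bar p)$ and $t<R/c$ are small enough, independently of $v$, then every constructed $p_n$ lies in $\bar B(\bar p,R)$. In case (a) this follows from (8). In case (b), (7) gives
$$d(x_n,x_0)<t,\qquad\|(y_n+z_n)-(y_0+z_0)\|<2ct,$$
and one of $y_n,z_n$ is a fixed continuous function of $x_n$. This proves the claim. So $\bar B(p_n,ct)$ is always admissible.

**Convergence.** By (7), $x_n\to x_*$ with $d(x_0,x_*)\le H/c<t$. It remains to show that $v\in(F+P)(x_*)$.

*Case (a).* By (8), $r_n\to0$ and $(p_n)$ is Cauchy. Its limit lies in $Z$, because the sequence stays in a complete subset of $Z$.

*Case (b).* If $P$ is continuous, $(z_n)$ converges, and (5) gives $r_n\to0$. If $F$ is continuous, $(y_n)$ converges, and $r_n=2(y_{n+1}-y_n)\to0$. In both cases $(p_n)$ converges, and we conclude as in (a).

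*Case (c).* We adapt Ishikawa's argument for averaged nonexpansive iterations [12]. One of $(y_n)$, $(z_n)$ is bounded, so by (7) both are. By (6), $\|r_n\|$ converges to some $\sigma\ge0$.

Fix $m\ge1$, and choose unit functionals $f_n\in Y^*$ with $f_n(r_{n+m})=\|r_{n+m}\|$. By (4) and (5),
$$f_n(r_j)\ge2f_n(r_{j+1})-\|r_j\|-2\varepsilon_j.$$
Downward induction on $i$ gives $\liminf_nf_n(r_{n+i})\ge\sigma$ for $i=m,\dots,0$. Hence
$$\liminf_n\|y_{n+m}-y_n\|\ge m\sigma/2.$$
Since $m$ is arbitrary and $(y_n)$ is bounded, $\sigma=0$. Thus $y_n+z_n\to v$, and the closedness of $\operatorname{gph}(F+P)$ finishes the proof. ∎

Taking $P=0$ and $E=\emptyset$, we get the following identity whenever $\operatorname{gph}F$ is locally closed at $(\bar x,\bar y)$. The inequality $\le$ holds for any map, by definition.
$$\operatorname{sur}F(\bar x,\bar y)=\liminf_{\operatorname{gph}F\ni(x,y)\to(\bar x,\bar y)}\alpha_F(x,y).\tag{9}$$

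## 4. Cone points

The proof in [9] uses approximate Fréchet normals, which may fail to detect $\operatorname{sur}F$ outside Asplund spaces. We use a metric substitute.

Call $(a,b)\in\operatorname{gph}F$ an *$r$-cone point with direction $u$*, where $u\in Y$ and $\|u\|=1$, if there are $\delta,C>0$ such that
$$s\le r\,d(x,a)+C\|y-b-su\|\qquad\text{for all }(x,y)\in\operatorname{gph}F,\ 0\le s\le\delta.\tag{10}$$

**Lemma 6.** *Let $\operatorname{gph}F$ be locally closed at $q_0=(x_0,y_0)\in\operatorname{gph}F$, and let $\alpha_F(q_0)<r<\infty$. Then every neighbourhood of $q_0$ contains an $r$-cone point $(a,b)$. If $F$ is open at all graph points near $q_0$, one can also require $a\ne x_0$.*

*Proof.* As in Ioffe's regularity criterion [10], we use a weighted metric,
$$D((x,y),(x',y'))=\max\{r\,d(x,x'),\ \tfrac12\|y-y'\|\}.$$
Take $R>0$ so small that $\Gamma=\operatorname{gph}F\cap\bar B_D(q_0,R)$ is closed and lies in the given neighbourhood. For the second assertion, also require that $F$ be open at each point of $\Gamma$.

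Since $F$ is not $r$-open at $q_0$, there are $t\in(0,R/r)$ and $v\notin F(B(x_0,t))$ with $0<T:=\|v-y_0\|<rt$. For a constant $K\ge1$, put
$$\gamma(s)=y_0+\frac sT(v-y_0),\qquad\psi(y)=\min_{0\le s\le T}\big(T-s+K\|y-\gamma(s)\|\big).$$
The function $\psi$ is nonnegative and $K$-Lipschitz, and $\psi(\gamma(s))\le T-s$.

*Choice of $K$ and of a starting point $q_1=(x_1,\gamma(s_1))$.* For the first assertion take $K=1$, $s_1=0$ and $x_1=x_0$.

For the second assertion, note that $D((x_0,\gamma(s)),q_0)<R$ for $s\in[0,T]$. So $\gamma(s)$ lies in the closure of $F(x_0)$ only if it lies in $F(x_0)$. Hence there is a largest $s_0\in[0,T]$ with $\gamma(s_0)\in F(x_0)$, and $s_0<T$. Openness at $(x_0,\gamma(s_0))$ gives $s_1\in(s_0,T)$ and $x_1$ with
$$\gamma(s_1)\in F(x_1),\qquad r\,d(x_1,x_0)<rt-T.$$
The compact set $\gamma([s_1,T])$ has positive distance from $F(x_0)$. Choose $K$ so that $K$ times this distance exceeds $T$. Treating $s<s_1$ and $s\ge s_1$ separately in the definition of $\psi$, we get
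$$\psi>T-s_1\quad\text{on }F(x_0).\tag{11}$$

*The point $(a,b)$.* In both cases $D(q_1,q_0)<rt-T+s_1$, so $q_1\in\Gamma$. Ekeland's principle gives $(a,b)\in\Gamma$ with $\psi(b)+D((a,b),q_1)\le T-s_1$ and
$$\psi(b)-\psi(y)\le D((x,y),(a,b))\qquad\text{for all }(x,y)\in\Gamma.\tag{12}$$
Then $D((a,b),q_0)<rt$. Therefore $a\in B(x_0,t)$ and $b\ne v$. For the second assertion, (11) shows that $a\ne x_0$.

*The direction.* Let $\sigma$ attain the minimum defining $\psi(b)$. If $b\ne\gamma(\sigma)$, let $u$ be the unit vector pointing from $b$ to $\gamma(\sigma)$. If $b=\gamma(\sigma)$, then $\sigma<T$, and we let $u=(v-y_0)/T$. In either case there is $\delta\in(0,R-rt)$ with
$$\psi(b+su)\le\psi(b)-s\qquad(0\le s\le\delta).$$

*Proof of (10).* Let $(x,y)\in\operatorname{gph}F$, $0\le s\le\delta$ and $e=\|y-b-su\|$. If $(x,y)\in\Gamma$, then (12) gives
$$s-Ke\le\psi(b)-\psi(y)\le\max\{r\,d(x,a),\ \tfrac12(s+e)\}.$$
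Thus $s\le r\,d(x,a)+(2K+1)e$.

If $(x,y)\notin\Gamma$, then $D((x,y),(a,b))>\delta$. So either $r\,d(x,a)>\delta\ge s$, or $\|y-b\|>2\delta$ and hence $e>s$. Thus (10) holds with $C=2K+1$. ∎

**Lemma 7.** *Let $(a,b)$ be an $r$-cone point with direction $u$. Suppose $g(x)=g(a)-k\,d(x,a)u$ near $a$, with $k\ge0$, and put $w=b+g(a)$. Then, for all small $t,\sigma>0$,*
$$C\,d\big(w+\sigma u,\ (F+g)(B(a,t))\big)\ge\sigma-(r-k)_+t.\tag{13}$$
*Consequently $\alpha_{F+g}(a,w)\le(r-k)_+$. If $k\ge r$, then $F+g$ is not open at $(a,w)$.*

*Proof.* Let $x\in B(a,t)$, $y\in F(x)$ and $s=\sigma+k\,d(x,a)$. For small $t$ and $\sigma$ we have $s\le\delta$ and
$$y+g(x)-(w+\sigma u)=y-b-su.$$
So (10) gives (13). For the bound on $\alpha_{F+g}$, take $\sigma=c't$ with any $c'>(r-k)_+$. If $k\ge r$, fix $t$ and let $\sigma\downarrow0$. ∎

## 5. Proofs of the exactness results

### Gluing

As in [11] and [9], we place perturbations on disjoint balls converging to $\bar x$. Suppose $\operatorname{gph}F$ is locally closed at $(\bar x,\bar y)$ and $F$ is open at all graph points near it. Suppose we are given

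* graph points $(x_j,y_j)\to(\bar x,\bar y)$ and open neighbourhoods $U_j$ of $x_j$;
* real numbers $r_j>\alpha_F(x_j,y_j)$ and $k_j\ge0$.

For large $j$, Lemma 6 gives $r_j$-cone points $(a_j,b_j)\to(\bar x,\bar y)$, with directions $u_j$, such that $a_j\in U_j\setminus\{\bar x\}$. The second assertion of that lemma is used when $x_j=\bar x$.

Put $d_j=d(a_j,\bar x)$, and pass to a subsequence with $d_{j+1}<d_j/4$. Choose $\eta_j\in(0,d_j/4)$ with $B_j:=\bar B(a_j,\eta_j)\subset U_j$ and $k_j\eta_j\le d_j^2$. Then $d(a_i,a_j)>\eta_i+\eta_j$ for $i\ne j$. So the balls $B_j$ are disjoint, and they accumulate only at $\bar x$. Define
$$g(x)=\sum_jk_j\varphi_j(x)u_j,\qquad\varphi_j(x)=(\eta_j-d(x,a_j))_+.$$
This map has three properties.

**(G1)** *$g(\bar x)=0$, $\lambda_g\le k_j$ on $B_j$, and $\lambda_g=0$ outside $\bigcup_jB_j$.*

This is clear away from $\bar x$. At $\bar x$ it follows from $\|g(x)\|\le2d(x,\bar x)^2$.

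**(G2)** *If $(k_j)$ is bounded, then $g$ is Lipschitz and $\operatorname{lip}g(\bar x)\le\limsup_jk_j$.*

It suffices to show that $\sum_j|\varphi_j(x)-\varphi_j(x')|\le d(x,x')$, since small neighbourhoods of $\bar x$ meet only balls of large index. The only nontrivial case is $x\in B_i$, $x'\in B_j$ with $i\ne j$. The sum is then
$$\eta_i+\eta_j-d(x,a_i)-d(x',a_j)\le d(a_i,a_j)-d(x,a_i)-d(x',a_j)\le d(x,x').$$

**(G3)** *For $\tau\ge0$, $\ \operatorname{sur}(F+\tau g)(\bar x,\bar y)\le\liminf_j(r_j-\tau k_j)_+$.*

This is Lemma 7 at the points $(a_j,b_j+\tau g(a_j))$, which converge to $(\bar x,\bar y)$.

### Proof of Theorem 2

(i) Let $m$ be the right-hand side. Every $g$ in the minimum is continuous. If $0<c<m$, then $\alpha_F(x,y)-\lambda_g(x)\ge c$ at all graph points near $(\bar x,\bar y)$. Theorem 1(b) gives (2) near $(\bar x,\bar y,0)$. By continuity of $g$, every point of $\operatorname{gph}(F+g)$ near $(\bar x,\bar y)$ comes from such a triple. Hence $\operatorname{sur}(F+g)(\bar x,\bar y)\ge m$.

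If $m=\infty$ or $\operatorname{sur}F(\bar x,\bar y)=0$, this bound is attained by $g=0$. Otherwise $F$ is open at all graph points near $(\bar x,\bar y)$. Choose $(x_j,y_j)$ realising the lower limit, and put
$$r_j=\alpha_F(x_j,y_j)+1/j,\qquad k_j=(\ell(x_j)-1/j)_+.$$
By lower semicontinuity, $\ell\ge k_j$ on an open neighbourhood $U_j$ of $x_j$. The glued map satisfies $\lambda_g\le\ell$ by (G1), and $\operatorname{sur}(F+g)(\bar x,\bar y)\le m$ by (G3).

(ii) If every neighbourhood of $(\bar x,\bar y)$ contains a graph point at which $F$ is not open, then $\beta=0$ and $g=0$ works.

Otherwise use (9) to choose $(x_j,y_j)\to(\bar x,\bar y)$ with $\alpha_F(x_j,y_j)\to\beta$. Glue with $U_j=X$ and $k_j=r_j=\alpha_F(x_j,y_j)+1/j$. By (G1) and (G2), $g$ is Lipschitz, $\lambda_g(\bar x)=0$ and $\operatorname{lip}g(\bar x)\le\beta$. By (M), which is also a case of Theorem 1(a), and by (G3),
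$$(1-\tau)\beta\le\beta-\tau\operatorname{lip}g(\bar x)\le\operatorname{sur}(F+\tau g)(\bar x,\bar y)\le(1-\tau)\beta\qquad(0\le\tau\le1).$$
So equality holds throughout, and $\operatorname{lip}g(\bar x)=\beta$. By Lemma 7, $F+g$ is not open at $(a_j,b_j+g(a_j))$. ∎

### Proof of Corollary 3

Part (i) follows from (M) and Theorem 2(ii).

In (ii), "only if" follows from Theorem 1. Conversely, suppose $\alpha_F<r<L$ at some graph point. Lemma 6 gives an $r$-cone point $(a,b)$ with some direction $u$. By Lemma 7, the $r$-Lipschitz map $g=-r\,d(\cdot,a)u$ makes $F+g$ fail to be open at $(a,b)$, contrary to the assumption. Hence $\alpha_F\ge L$ everywhere, and Theorem 1 with $P=0$ gives $L$-openness. ∎

### Proof of Theorem 4

The inequality $\ge$ is (M). For $q\in S$, $c>0$ and $n\ge1$, let $O(q,c,n)$ be the set of $g\in\mathcal L$ for which there are $(a,b)\in\operatorname{gph}F$ within $1/n$ of $q$, $t\in(0,1/n)$ and $v\in Y$ with
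$$\|v-b-g(a)\|<ct,\qquad d\big(v,(F+g)(B(a,t))\big)>0.$$
This set is open in $\mathcal L$. We claim that it is dense if $c>(\operatorname{sur}F(q)-\ell)_+$.

Let $g\in\mathcal L$. Choose $r>\operatorname{sur}F(q)$ and $k\in(0,\ell)$ with $(r-k)_+<c$. We may take $k$ so near $\ell$ that the $k$-Lipschitz map $g_0=(k/\ell)g$ is as close to $g$ as we wish. By (9) and Lemma 6, there is an $r$-cone point $(a,b)$ within $1/n$ of $q$, with some direction $u$.

We modify $g_0$ near $a$ by a standard logarithmic cutoff. Choose $\mu>0$ with $k(1+2\mu)\le\ell$. For $\eta>0$, put
$$h(x)=g_0(a)-k\,d(x,a)u,\qquad\chi(x)=\min\Big\{1,\ \mu\Big(\log\frac\eta{d(x,a)}\Big)_+\Big\},\qquad g_1=g_0+\chi\,(h-g_0),$$
with $\chi(a)=1$. Since $\|h(x)-g_0(x)\|\le2k\,d(x,a)$, we have $\|g_1-g_0\|_\infty\le2k\eta$.

If $d(x',a)\le d(x,a)$, the inequality $\log s\le s-1$ gives $|\chi(x)-\chi(x')|\,d(x',a)\le\mu\,d(x,x')$. Also,
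$$\begin{aligned}g_1(x)-g_1(x')={}&(1-\chi(x))\big(g_0(x)-g_0(x')\big)+\chi(x)\big(h(x)-h(x')\big)\\&+\big(\chi(x)-\chi(x')\big)\big(h(x')-g_0(x')\big).\end{aligned}$$
So $g_1$ is $k(1+2\mu)$-Lipschitz, and $g_1\in\mathcal L$.

Since $g_1=h$ near $a$, we can apply (13) with $\sigma=c't$, where $(r-k)_+<c'<c$. It shows that $g_1\in O(q,c,n)$. As $\eta$ is arbitrary, the claim follows.

For each rational $c>0$, choose a countable dense subset $Q_c$ of
$$S_c=\{q\in S:(\operatorname{sur}F(q)-\ell)_+<c\}.$$
By Baire's theorem, the intersection of the sets $O(q,c,n)$, over all such $c$, all $q\in Q_c$ and all $n$, is a dense $G_\delta$. Let $g$ belong to it, and let $(x,y)\in S_c$. Then there are graph points $(a_n,b_n)\to(x,y)$ and $t_n\to0$ with
$$B(b_n+g(a_n),ct_n)\not\subset(F+g)(B(a_n,t_n)).$$
Hence $\operatorname{sur}(F+g)(x,y+g(x))\le c$. Taking the infimum over $c$ proves the theorem. ∎

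## 6. Examples

### 6.1. For closed sets, removability is necessary

*Let $N\subsetneq Y$ be closed and not metrically removable. Then there are a complete metric space $X$ and a $1$-Lipschitz map $f:X\to Y$ such that $f^{-1}(N)$ is nowhere dense and $\alpha_f\ge1$ off $f^{-1}(N)$, but $f$ is not $1$-open at every point.*

Let $\Omega=Y\setminus N$, and let $d_\Omega$ be its intrinsic distance, which may be infinite. Let $X$ be the completion of $\Omega$ in the metric
$$d(a,b)=\min\{d_\Omega(a,b),\ \|a-b\|+1\},$$
and let $f$ extend the inclusion $\Omega\to Y$. On each ball contained in $\Omega$, $d$ is the norm distance. Hence $f^{-1}(b)=\{b\}$ for $b\in\Omega$, the set $\Omega$ is open and dense in $X$, and $\alpha_f\ge1$ on $\Omega$.

Suppose $f$ were $1$-open everywhere. The global part of Theorem 1 would give $B(a,t)\subset f(B_X(a,t))$ for all $a\in\Omega$ and $t>0$. Then $f$ is onto, so $\Omega$ is dense in $Y$. Also $d(a,b)=\|a-b\|$ on $\Omega$, so $d_\Omega$ is the norm distance. Thus $N$ is metrically removable, a contradiction.

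### 6.2. Condition (1) alone does not imply openness

Let $Y=\mathbb R^2$ with the $\ell^1$ norm. For $j\ge1$, put
$$s_j=2^{-j},\qquad\varepsilon_j=s_j/100,\qquad S_j=\{y:|y_2-s_j|<s_j/4\}.$$
Let $\omega(y)=\varepsilon_j/(1+y_1^2)$ on $S_j$, and $\omega=1$ elsewhere. The infimum of $\int\omega\,ds$ over polygonal paths defines a pseudometric on $Y$. Let $X$ be the completion of its metric quotient, and let $\phi:Y\to X$ be the canonical $1$-Lipschitz map.

If $y_2\ne0$, then $\omega$ is bounded away from zero near $y$. So $\phi^{-1}(\phi(y))=\{y\}$, and $\phi$ is a local homeomorphism at $y$. For $y\in S_j$,
$$d(\phi(y),\phi(y'))=(\omega(y)+o(1))\|y-y'\|\qquad(y'\to y).$$
The map $F=\phi^{-1}$ has closed graph, and $\alpha_F(\phi(y),y)\ge1/\omega(y)$ for all $y$.

For $y\in S_j$, let $I(\phi(y))$ be the open interval with centre $-y_1+\varepsilon_j\arctan y_1$ and radius $(s_j/16-|y_2-s_j|/2)_+$. Put $I(x)=\emptyset$ for all other $x$. Then $P(x)=(\mathbb R\setminus I(x))\times\{0\}$ has closed graph. At $x=\phi(y)$ there are three cases.

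* Suppose $y\in S_j$. The endpoints of $I$ move by at most $(1-\omega(y)+o(1))\|y'-y\|$. So $\lambda_P\le1/\omega(y)-1$.
* Suppose $y_2\ne0$ and $y$ lies in no strip. Then $I$ is empty near $x$, so $\lambda_P=0$.
* Suppose $y_2=0$. Any path from $y$ to $S_j$ crosses the gap between $S_{j+1}$ and $S_j$, at a cost of at least $s_j/8$. The intervals over $S_j$ have radius at most $s_j/16$. So $\lambda_P\le1/2$.

Thus (1) holds on all of the closed set $Z$, with $c=1/2$.

However, $(0,s_j)\in(F+P)(x)$ would require $x=\phi(y)$, $y_2=s_j$ and $-y_1\notin I(x)$. This is impossible, since $\varepsilon_j|\arctan y_1|<s_j/16$. As $0\in(F+P)(\phi(0))$, the sum is not open at $(\phi(0),0)$.

### 6.3. The earlier upper bound can be infinite

Let $X=\ell^1$, $Y=\mathbb R$ and $F(x)=[-\|x\|,\infty)$. Then $\alpha_F=1$ on the boundary of the graph and $\alpha_F=\infty$ in its interior. So $\operatorname{sur}F(0,0)=1$.

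The constant $\operatorname{rg}^+F$ of [9] is a lower limit of $\|x^*\|$ over Fréchet $\varepsilon$-normals $(x^*,-y^*)$ to the graph with $|y^*|=1$, as $\varepsilon\downarrow0$. The product carries the sum norm. For $\varepsilon<1/2$ there are no such normals at any graph point $(x,y)$.

To see this, note that increasing $y$ excludes $y^*=-1$. For $y^*=1$, replace $x$ by $x\pm te_n$, where $|x_n|\le t^2$ and the sign makes $\langle x^*,\pm e_n\rangle\ge0$. One can then decrease $y$ by $t-2t^2$ and stay in the graph. The difference quotients have upper limit at least $1/2$ as $t\downarrow0$.

Hence $\operatorname{rg}^+F(0,0)=\infty$, whereas Corollary 3 shows that the radius is $1$.
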